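\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Setting}[Theorem]{Setting}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sx}{{\sf x}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Loss and persistence of regularity along Wasserstein geodesics with $BV$ endpoints}
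\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper concerns the regularity of the density $\rho_t$ along a $W_2$-geodesic in $\R^d$ whose endpoints have bounded variation. We show that bounded variation is not preserved when $d\geq2$, while fractional differentiability always survives. More precisely:
\begin{itemize}
\item[-] $\rho_t$ can fail to be $BV$ at every interior time, both for uniform densities on two planar $C^1$ domains and for continuous $W^{1,1}$ densities on two boxes;
\item[-] for arbitrary compactly supported $BV$ endpoints, $\rho_t\in W^{s,1}$ for all $s<1/4$, uniformly in $t$, with no assumption on the shape of the supports and no pointwise bounds;
\item[-] in the plane, if the endpoints are also bounded above and below on the sets where they are positive, $\rho_t\in W^{s,1}$ for all $s<1$, and this range is optimal.
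\end{itemize}
As a consequence, geodesics with endpoints bounded in $BV$ are H\"older continuous in time and stable in the strong $L^1$ topology.
\end{abstract}

\tableofcontents

\section{Introduction}

Since its introduction by McCann \cite{McCann}, displacement interpolation has become a basic tool in the study of gradient flows, functional inequalities and averages of probability measures, see for instance \cite{Otto}, \cite{Villani}, \cite{AGS}, \cite{AC}, \cite{LPS}, \cite{GMW}. Given two compactly supported probability densities $\rho_0,\rho_1$ on $\R^d$ and the Brenier map $T=\nabla\varphi$ between them, it is the curve
\[
\rho_t:=\big((1-t)\,{\rm id}+tT\big)_*\rho_0,\qquad t\in[0,1],
\]
which is the only $W_2$-geodesic from $\rho_0$ to $\rho_1$. Much of its usefulness comes from the fact that information on the endpoints passes to the intermediate densities. The prototype is the following result from \cite{McCann}:

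\begin{Theorem}[Propagation of integrability]\label{thm:mc}
For every $p\in[1,\infty]$ and $t\in[0,1]$ we have $\|\rho_t\|_{L^p}\leq\max\{\|\rho_0\|_{L^p},\|\rho_1\|_{L^p}\}$.
\end{Theorem}

No regularity of $T$ is needed here, and the supports are arbitrary. The situation changes if we ask about derivatives, because $\rho_t$ is expressed through $D^2\varphi$, so that its gradient involves three derivatives of $\varphi$. For H\"older densities bounded away from zero on smooth convex domains one can use the regularity theory of the Monge--Amp\`ere equation (\cite{Caf92}, \cite{Caf96}, \cite{CLW}). Outside this framework $T$ can be discontinuous, and the available global second order estimates concern special geometries, see e.g.\ \cite{MR}. In the same spirit, the bound on the Fisher information along geodesics obtained in \cite{CRLVP} assumes, for $d\geq 2$, that $D^2\varphi$ is Lipschitz, a hypothesis which the authors describe as potentially not sharp. The Sobolev bounds for barycenters in \cite{CEK} rely on an entropic penalization. The support of $\rho_t$ is itself a free boundary, which need not be convex when the initial and final supports are \cite{SW}.

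The natural first order space for densities which may jump, such as uniform measures on sets, is $BV$. It is known to behave well under other operations of optimal transport: De Philippis, M\'esz\'aros, Santambrogio and Velichkov \cite{DMSV} proved that the total variation $|D\rho|$ does not increase under $W_2$-proximal steps of internal energies, nor under the $W_2$-projection on $\{\rho\leq1\}$. It also appears as an energy \cite{LS}, as a penalization for barycenters \cite{ZN} and as the class of sources in recent stability estimates for optimal maps \cite{WW}. Moreover, on the line the formula for monotone transport gives
\begin{equation}\label{eq:1d}
|D\rho_t|\leq\frac{|D\rho_0|}{1-t}+\frac{|D\rho_1|}{t}
\end{equation}
(see Remark \ref{rem:1d}). One is thus led to the following problem:
\begin{center}
\emph{if $\rho_0,\rho_1\in BV(\R^d)$, is $\rho_t\in BV(\R^d)$? If not, does it have any differentiability at all?}
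\end{center}
As far as we know, neither question has been answered for $d\geq2$. Here we answer both. The first answer is negative:

\begin{Theorem}[Loss of bounded variation]\label{thm:A}
For every $d\geq2$ there are compactly supported probability densities $\rho_0,\rho_1\in BV(\R^d)$ such that $\rho_t\notin BV(\R^d)$ for every $t\in(0,1)$. They can be chosen in either of the following ways:
\begin{itemize}
\item[i)] $\rho_0,\rho_1$ are the uniform densities on two Lipschitz domains, which for $d=2$ are Jordan domains of class $C^1$;
\item[ii)] $\rho_0$ is the uniform density on a cube and $\rho_1$ is concentrated on a box, on which it is continuous, of class $W^{1,1}$ and takes values in $[1/4,1]$.
\end{itemize}
\end{Theorem}

In both examples $T$ is a $C^1$ diffeomorphism, so the loss is not caused by singularities of the optimal map. The second answer is positive, in full generality:

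\begin{Theorem}[Persistence of fractional regularity]\label{thm:B}
Let $\rho_0,\rho_1\in BV(\R^d)$ be probability densities whose supports have diameter at most $D$. Then for every $t\in[0,1]$ and $h\in\R^d$
\begin{equation}\label{eq:main}
\|\rho_t(\cdot+h)-\rho_t\|_{L^1}\leq C\big(|D\rho_0|+|D\rho_1|\big)D^{3/4}|h|^{1/4},
\end{equation}
where $C$ depends only on $d$. In particular $\rho_t\in W^{s,1}(\R^d)$ for every $s<1/4$.
\end{Theorem}

The supports may have infinitely many components and the densities may be unbounded or arbitrarily small. We are not aware of any earlier differentiability estimate for $\rho_t$ in this generality. Like a $BV$ bound, \eqref{eq:main} turns weak convergence into strong convergence, see Corollary \ref{cor:strong}.

In the plane, for densities bounded above and below where they are positive, we determine the exact range of exponents:

\begin{Theorem}[Optimal regularity in the plane]\label{thm:C}
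Let $\lambda\geq1$, $\sigma\in(0,1]$ and let $\rho_0,\rho_1$ be compactly supported probability densities on $\R^2$, with values in $\{0\}\cup[1/\lambda,\lambda]$, such that
\[
\|\rho_i(\cdot+h)-\rho_i\|_{L^1}\leq L|h|^\sigma\qquad\forall h\in\R^2,\ i=0,1,
\]
for some $L>0$. Then $\rho_t\in W^{s,1}(\R^2)$ for every $s<\sigma$ and $t\in(0,1)$.
\end{Theorem}

Thus the interpolant between any two bounded planar sets of finite perimeter is in $W^{s,1}$ for all $s<1$, and by Theorem \ref{thm:A} it need not be in $BV$. We do not claim that the exponent $1/4$ in Theorem \ref{thm:B} is sharp: for $d\geq3$, and for $d=2$ without the two-sided bounds, our results only place the critical exponent in $[1/4,1]$.

\bigskip

We now describe the ideas behind the proofs. Suppose that $\rho_0$ is constant and $\varphi=\frac12\la A_0x,x\ra+v$ with $v$ small. To first order, and up to a change of variables, $-\log\rho_1$ and $-\log\rho_t$ vary by
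\[
\tr(A_0^{-1}D^2v)\qquad\text{and}\qquad t\tr\big(((1-t)I+tA_0)^{-1}D^2v\big).
\]
Unless $A_0$ is a multiple of the identity, the second quantity is obtained from the first by a nontrivial singular integral. This explains the difference between $d=1$ and $d\geq2$, and together with Ornstein's non-inequality \cite{Ornstein} it leads to point $(ii)$ of Theorem \ref{thm:A}. A counterexample to $BV$ regularity for a different object, the transport density of Monge's problem, was given by Dweik \cite{Dweik}.

The linearization cannot be used to prove positive results, as there is no control on the ellipticity of $D^2\varphi$. In the plane this obstacle is removed by a classical change of variables, which goes back to Lewy \cite{Lewy} and J\"orgens \cite{Jorgens}: for constant densities, $x-T(x)$ is an antiholomorphic function of $x+T(x)$. Rakshit and Sen \cite{RS} have recently developed this point of view in order to construct planar optimal maps and to study their continuity. We use it twice. For point $(i)$ of Theorem \ref{thm:A} we feed into it a bounded holomorphic function with non-integrable derivative. For Theorem \ref{thm:C} we observe that, with arbitrary data, the Cauchy--Riemann equation holds up to an error which is bounded in $L^1$ by the oscillation of $\rho_0,\rho_1$, even across the discontinuities of $T$.

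In general dimension we instead approximate the geodesic by a regular curve. We mollify the potential, rather than the data, with the kernel $\eta_r=cr^{-d}e^{-|x|/r}$, and set
\[
\rho^r_t:=\big((1-t)\,{\rm id}+t\nabla(\varphi*\eta_r)\big)_*(\rho_0*\eta_r).
\]
Since $\log\eta_r$ is Lipschitz, the Hessian of $\varphi*\eta_r$ is comparable to a constant matrix on every ball of radius $r$, however degenerate $D^2\varphi$ is. We can therefore measure the oscillation $\omega$ of $D^2\varphi$ at scale $r$ relative to this matrix. For $t\leq1/2$, and up to constants depending on the data, we prove:
\begin{itemize}
\item[-] \underline{Second order bound}: the weighted $L^2$ norm of $\omega$ is at most $r^{1/4}$ (Proposition \ref{pro:key});
\item[-] \underline{First order bound}: $\|\nabla\rho^r_t\|_{L^1}\lesssim r^{-3/4}$ (Proposition \ref{pro:grad});
\item[-] \underline{Convergence}: $\|\rho^r_t-\rho_t\|_{L^1}\lesssim r^{1/4}$ (Proposition \ref{pro:conv}).
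\end{itemize}
The last two estimates give \eqref{eq:main}, and both follow from the first. This in turn comes from the strict concavity of $\det^{1/d}$: averaging an oscillating Hessian increases its determinant, whereas an injective map cannot cover the target more than once. The same concavity underlies the Sobolev estimates of Kolesnikov \cite{Kolesnikov} for uniformly log-concave targets and the second order stability theorem of De Philippis and Figalli \cite{DPF} for convex targets. Here the target has no convexity, and we replace its density by a log-Lipschitz one at the larger scale $\sqrt{rD}$.

\section{Preliminaries}

\subsection{Sobolev spaces and singular integrals}

We refer to \cite{AFP} for $BV$ functions. For $f\in BV(\R^d)$ we write $|Df|$ for the total variation on the whole of $\R^d$, and recall that
\begin{equation}\label{eq:transl}
\|\Delta_hf\|_{L^1}\leq|h|\,|Df|,\qquad\text{where }\Delta_hf:=f(\cdot+h)-f.
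\end{equation}
For $s\in(0,1)$, the space $W^{s,1}(\R^d)$ consists of those $f\in L^1$ with $\int\|\Delta_hf\|_{L^1}|h|^{-d-s}\,\d h<\infty$. Hence a bound $\|\Delta_hf\|_{L^1}\leq C|h|^\theta$ gives $f\in W^{s,1}$ for every $s<\theta$. Differences of higher order can be used as well, by Marchaud's inequality (\cite[Chapter 5, Section 4]{BS}):

\begin{Proposition}\label{pro:marchaud}
Let $f\in L^1(\R^d)$, $\theta\in(0,1)$ and $m\geq1$ an integer. If $\|\Delta_h^mf\|_{L^1}\leq C|h|^\theta$ for all small $h$, then $\|\Delta_hf\|_{L^1}\leq C'|h|^\theta$ for some $C'$ and all $h$.
\end{Proposition}

The next statement is Ornstein's non-inequality \cite{Ornstein}.

\begin{Theorem}\label{thm:ornstein}
Let $P_0,\dots,P_m$ be homogeneous differential operators of the same order with constant coefficients, and assume that $P_0$ is not a linear combination of the others. Then for every $\eps>0$ there is $w\in C^\infty_c((0,1)^d)$ with $\|P_0w\|_{L^1}=1$ and $\sum_{j\geq1}\|P_jw\|_{L^1}\leq\eps$.
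\end{Theorem}

We identify $\R^2$ with $\C$. If $b:\C\to[-1,1]$ is Borel and has bounded support, its {\bf Cauchy transform} $E:=b*\frac1{\pi w}$ is continuous and satisfies $\bar\partial E=b$. For every $p\in(1,\infty)$ and every disc $U$ of radius $R$ we have
\begin{equation}\label{eq:cauchy}
\|\partial E\|_{L^p}\leq C_p\|b\|_{L^1}^{1/p},\qquad\|E\|_{L^\infty}\leq C\|b\|_{L^1}^{1/2},\qquad\|E\|_{L^1(U)}\leq CR\|b\|_{L^1}.
\end{equation}
The first bound is the $L^p$ continuity of the Beurling transform (\cite[Chapter 4]{AIM}). The second follows by splitting the convolution at distance $\|b\|_{L^1}^{1/2}$, and the third from Fubini's theorem.

\subsection{Optimal transport on $\R^d$}

The following facts are due to Brenier \cite{Brenier} and McCann \cite{McCann}, see also \cite[Chapters 2, 4 and 5]{Villani}.

\begin{Theorem}\label{thm:bm}
Let $\rho_0,\rho_1$ be compactly supported probability densities on $\R^d$.
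\begin{itemize}
\item[i)] There is a convex function $\varphi:\R^d\to\R$ whose gradient $T$ takes values in the convex hull of $\supp\rho_1$ and satisfies $T_*\rho_0=\rho_1$. The plan $({\rm id},T)_*\rho_0$ is the only optimal plan, and any gradient of a convex function which sends $\rho_0$ to $\rho_1$ agrees with $T$ $\rho_0$-a.e.
\item[ii)] The distribution $D^2\varphi$ is a Radon measure with values in non-negative symmetric matrices. Let $A$ be the density of its absolutely continuous part and put $Z:=(1-t)\,{\rm id}+tT$, $J:=(1-t)I+tA$. Then $\rho_t=Z_*\rho_0$ is absolutely continuous and
\begin{equation}\label{eq:ma}
\rho_0=\rho_1(T)\det A=\rho_t(Z)\det J\qquad\rho_0\text{-a.e.}
\end{equation}
\end{itemize}
\end{Theorem}

It is often convenient to parametrize the optimal plan by the intermediate position. This is Minty's construction (\cite{Minty}, \cite{AA}).

\begin{Lemma}\label{le:minty}
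Let $t\in(0,1)$. There are Lipschitz maps $\sx_0,\sx_1:\R^d\to\R^d$ with $(1-t)\sx_0(z)+t\sx_1(z)=z$, whose differentials $M_0,M_1$ are a.e.\ symmetric and non-negative, such that for $i=0,1$
\begin{equation}\label{eq:minty}
\rho_t=\rho_i(\sx_i)\det M_i\quad\text{a.e.},\qquad\qquad\int f(\sx_i)\det M_i\,\d z\leq\int f\,\d x\quad\forall f\geq0\text{ Borel}.
\end{equation}
\end{Lemma}
\begin{proof}
Let $\sx_0$ be the gradient of the Legendre transform of $\frac{1-t}2|\cdot|^2+t\varphi$, and define $\sx_1$ by the stated identity. Then $0\leq M_0\leq(1-t)^{-1}I$ and $M_1=t^{-1}(I-(1-t)M_0)\geq0$. Moreover $z\mapsto(\sx_0(z),\sx_1(z))$ is a bijection from $\R^d$ to the graph of $\partial\varphi$, with inverse $(x,y)\mapsto(1-t)x+ty$. The fibres of $\sx_0$ and $\sx_1$ thus correspond to the subdifferentials of $\varphi$ and $\varphi^*$, so that almost every fibre has at most one point. The inequality in \eqref{eq:minty} follows from the area formula.

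The optimal plan is concentrated on the graph of $\partial\varphi$, whence $(\sx_i)_*\rho_t=\rho_i$. By the area formula and the a.e.\ uniqueness of preimages, for every Borel set $S$ we get
\[
\int_S\rho_i(\sx_i)\det M_i\,\d z=\int\rho_i(x)\,\#\big(S\cap\sx_i^{-1}(x)\big)\,\d x=\int_S\rho_t\,\d z.\qedhere
\]
\end{proof}

\begin{Remark}[The one-dimensional case]\label{rem:1d}
If $d=1$ and the densities are smooth and positive, then $\rho_t(Z)=\Theta(\rho_0,\rho_1(T))$ with $\Theta(a,b):=\frac{ab}{(1-t)b+ta}$. As $Z,T$ are increasing, $0\leq\partial_a\Theta\leq\frac1{1-t}$ and $0\leq\partial_b\Theta\leq\frac1t$, we obtain \eqref{eq:1d}. The general case follows by convolution with Gaussians and lower semicontinuity.
\end{Remark}

\section{Loss of bounded variation}

In this section we prove Theorem \ref{thm:A}. The two constructions are independent.

\subsection{Uniform densities}

Let $\D$ be the open unit disc and $\mathcal A$ the Banach space of functions which are holomorphic in $\D$ and continuous on $\overline\D$. The following fact is classical (see \cite{Rudin} for a stronger one). We include a short proof, based on a recursion used by Fournier \cite{Fournier}.

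\begin{Lemma}\label{le:disc}
For every $m\geq1$ there is a polynomial $p_m$ with $|p_m|\leq2$ on $\overline\D$ and $\int_\D|p_m'|\geq\frac\pi4\sqrt m$. Consequently, there is $f_0\in\mathcal A$ with $\int_\D|f_0'|=\infty$.
\end{Lemma}
\begin{proof}
Put $a:=m^{-1/2}$, $P_0:=0$, $Q_0:=1$ and, for $|z|=1$ and $j=1,\dots,m$,
\[
P_j:=P_{j-1}+az^{2^j}Q_{j-1},\qquad Q_j:=Q_{j-1}-az^{-2^j}P_{j-1}.
\]
By induction, $|P_j|^2+|Q_j|^2=(1+a^2)^j$, the frequencies of $P_j$ lie in $[1,2^j]$, those of $Q_j$ lie in $(-2^j,0]$, and the constant term of $Q_j$ is $1$. Hence $p_m:=P_m$ is a polynomial bounded by $\sqrt e$, whose coefficient of order $n=2^j$ equals $a$ for $j=1,\dots,m$. For such $n$ we have $\int_0^{2\pi}|p_m'(re^{i\theta})|\,\d\theta\geq2\pi nar^{n-1}$. Since $r^n\geq1/4$ for $r\geq1-\frac1n$, each of the $m$ disjoint annuli $\{1-\frac1n<|z|<1-\frac1{2n}\}$ contributes at least $\pi a/4$ to $\int_\D|p_m'|$.

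The last claim follows from the uniform boundedness principle, applied to the operators $\mathcal A\ni f\mapsto f'1_{\{|z|<1-1/k\}}\in L^1(\D)$.
\end{proof}

\begin{Proposition}[Geodesics generated by holomorphic functions]\label{pro:holo}
Let $f\in\mathcal A$ with $|f|\leq1/5$, let $F$ be a primitive of $f$ and put
\[
X_t(z):=\tfrac12\big(z+(1-2t)\overline{F(z)}\big),\qquad U_t:=X_t(\D),\qquad t\in[0,1].
\]
Then the $U_t$'s are Jordan domains of class $C^1$ and $|U_0|=|U_1|$. The displacement interpolation between the uniform densities on $U_0$ and $U_1$ vanishes outside $U_t$ and satisfies
\begin{equation}\label{eq:explicit}
\rho_t(X_t(z))=\frac1{|U_0|}\,\frac{1-|f(z)|^2}{1-(1-2t)^2|f(z)|^2},\qquad z\in\D.
\end{equation}
\end{Proposition}
\begin{proof}
The function $F$ is $C^1$ and $\frac15$-Lipschitz on $\overline\D$. Hence $X_t$ is a bi-Lipschitz $C^1$ embedding of $\overline\D$, with Jacobian $\frac14(1-(1-2t)^2|f|^2)$. This gives the claims on the domains. It also shows that $X_0$ and $X_1$ send the density $(1-|f|^2)/(4|U_0|)$ on $\D$ to the uniform densities on $U_0$ and $U_1$. Since $X_t=(1-t)X_0+tX_1$, formula \eqref{eq:explicit} follows once we know that $X_1\circ X_0^{-1}$ is the gradient of a convex function on $\R^2$.

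Let $G$ be a primitive of $F$ and $u:=\frac14|z|^2+\frac12{\rm Re}\,G$. Then $\nabla u=X_0$, and the eigenvalues of $D^2u$ are $\frac12(1\pm|f|)\in[\frac25,\frac35]$. Put $\psi(z):=\la X_0(z),z\ra-u(z)-\frac12|X_0(z)|^2$. Using $X_1(z)=z-X_0(z)$, for $z,z'\in\D$ we find
\[
\begin{split}
\psi(z')-\psi(z)&-\la X_1(z),X_0(z')-X_0(z)\ra\\
&=u(z)-u(z')-\la\nabla u(z'),z-z'\ra-\tfrac12|X_0(z')-X_0(z)|^2\geq\big(\tfrac15-\tfrac9{50}\big)|z-z'|^2\geq0.
\end{split}
\]
Therefore the convex function $\varphi(x):=\sup_{z\in\D}\{\psi(z)+\la X_1(z),x-X_0(z)\ra\}$ satisfies $\varphi(X_0(z))=\psi(z)$ and $X_1(z)\in\partial\varphi(X_0(z))$ for every $z\in\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Let $d=2$. Take $f_0$ as in Lemma \ref{le:disc}, scaled so that $|f_0|\leq1/20$, and apply Proposition \ref{pro:holo} to $f:=\frac1{10}+f_0$. The derivative of $s\mapsto\frac{1-s}{1-(1-2t)^2s}$ has modulus at least $4t(1-t)$ on $[0,1]$, and $|\nabla|f|^2|=2|f||f'|\geq|f'|/10$. Since $\rho_t$ is smooth in $U_t$ and $X_t$ is bi-Lipschitz, \eqref{eq:explicit} gives
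\begin{equation}\label{eq:lower}
|D\rho_t|\geq\int_{U_t}|\nabla\rho_t|\geq c\,t(1-t)\int_\D|f'|
\end{equation}
for a universal $c>0$, and the right hand side is infinite for $t\in(0,1)$.

For $d>2$ take the products of $U_0,U_1$ with $(0,1)^{d-2}$. The optimal map is the identity in the new variables, so the interpolant is the product of the planar one with the indicator of the cube, and it is not $BV$.
\end{proof}

\begin{Remark}[Analytic domains]
With $f:=\frac1{10}+\frac1{40}p_m$ the domains $U_0,U_1$ are analytic, and their areas and perimeters stay between two positive constants as $m\to\infty$. On the other hand \eqref{eq:lower} gives $|D\rho_t|\geq c\,t(1-t)\sqrt m$. So $|D\rho_t|$ is not controlled by any locally bounded function of $|D\rho_0|,|D\rho_1|$, even within this class.
\end{Remark}

\subsection{Continuous densities on boxes}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
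Let $\Omega:=(0,1)^d$, $A_0:={\rm diag}(2,1,\dots,1)$ and $Pv:=\tr(A_0^{-1}D^2v)$. As $d\geq2$, the operator $\partial_1^3$ is not a linear combination of $\partial_1P,\dots,\partial_dP$. By Theorem \ref{thm:ornstein} there are $w_k\in C_c^\infty(\Omega)$, $k\geq1$, with
\[
\|\partial_1^3w_k\|_{L^1}=1,\qquad\|\nabla Pw_k\|_{L^1}\leq2^{-k}.
\]
Choose disjoint open cubes $\Omega_k$, all contained in one compact subset of $\Omega$. Divide $\Omega_k$ into equal cubes $x_j+\ell_k\Omega$ and put
\[
v_k(x):=\frac{\ell_k^3}{|\Omega_k|}\sum_jw_k\Big(\frac{x-x_j}{\ell_k}\Big).
\]
Every homogeneous third order operator has the same $L^1$ norm on $v_k$ as on $w_k$, while $\|v_k\|_{C^2}\to0$ as $\ell_k\downarrow0$. Given a small $\eps=\eps(d)>0$, we fix $\ell_k$ so that
\begin{equation}\label{eq:small}
\|v_k\|_{C^2}\big(1+\|D^3v_k\|_{L^1}\big)\leq\eps2^{-k}.
\end{equation}
Then $\varphi:=\frac12\la A_0x,x\ra+\sum_kv_k$ is $C^2$ and uniformly convex. Its gradient $T$ is a $C^1$ diffeomorphism of $\R^d$ which equals $A_0x$ outside a compact subset of $\Omega$, so that $T(\Omega)=A_0\Omega$. Let $\rho_0:=1_\Omega$ and $\rho_1:=T_*\rho_0$. With $Z_t:=(1-t)\,{\rm id}+tT$ and $j_t:=\det DZ_t$ we have $\rho_t(Z_t)=1/j_t$ on $\Omega$. On $\Omega_k$, differentiation gives
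\[
\nabla\log j_t=t\,\nabla Pv_k+\frac{t(1-t)}{2(1+t)}\nabla\partial_1^2v_k+O\big(|D^2v_k||D^3v_k|\big),
\]
and thus by \eqref{eq:small}
\[
\int_{\Omega_k}|\nabla\log j_1|\leq C2^{-k},\qquad\qquad\int_{\Omega_k}|\nabla\log j_t|\geq\frac{t(1-t)}4-C2^{-k}.
\]
The first bound shows that $\log(j_1/2)$ is the sum of a series of smooth functions, with supports in the $\Omega_k$'s, which converges both uniformly and in $W^{1,1}$. Hence $\rho_1$ is continuous and $W^{1,1}$ on $A_0\Omega$, equals $1/2$ near the boundary and, for $\eps$ small, takes values in $[1/4,1]$. For $t\in(0,1)$, the second bound shows that the integrals of $|\nabla\rho_t|$ over the disjoint open sets $Z_t(\Omega_k)$ have infinite sum.
\end{proof}

\section{The planar case}

\subsection{The setting}

\begin{Setting}\label{set:plane}
The densities $\rho_0,\rho_1$ are as in Theorem \ref{thm:C}, the time $t\in(0,1)$ and an exponent $p\in(1,2)$ are fixed, and $\sx_i,M_i$ are given by Lemma \ref{le:minty}. We put $K:=\sqrt\lambda/\min\{t,1-t\}$.
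\end{Setting}

Notice that $M_0,M_1$ commute, because $(1-t)M_0+tM_1=I$. The same identity shows that $\sx_0,\sx_1$ are $K$-Lipschitz and that
\begin{equation}\label{eq:bilip}
K^{-1}I\leq\sqrt{c_0}\,M_0+\sqrt{c_1}\,M_1\leq KI\qquad\forall c_0,c_1\in[1/\lambda,\lambda].
\end{equation}

\subsection{Local approximation by smooth functions}

The next proposition says that wherever $\rho_0,\rho_1$ are close to constants, $\rho_t$ is close to a smooth function, with an almost linear dependence of the errors.

\begin{Proposition}\label{pro:local}
In the framework of Setting \ref{set:plane}, let $z_0\in\R^2$, $\delta>0$, $c_0,c_1\in\{0\}\cup[1/\lambda,\lambda]$ and
\[
\mathcal E:=\frac1{\delta^2}\sum_{i=0,1}\int_{B_{8K^2\delta}(z_0)}|\rho_i(\sx_i)-c_i|\det M_i\,\d z.
\]
Then there is $G\in C^\infty(B_\delta(z_0))$ such that
\[
\int_{B_\delta(z_0)}|\rho_t-G|\leq C\delta^2\mathcal E^{1/p},\qquad\qquad|D^mG|\leq C_m\delta^{-m}\quad\forall m\geq0,
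\]
with constants depending only on $\lambda,t,p$ and, for $C_m$, on $m$.
\end{Proposition}
\begin{proof}
We shall only use the properties in Lemma \ref{le:minty} and the bounds on the values of $\rho_i$. After a translation and a dilation of the variables we can thus assume $z_0=0$ and $\delta=1$. Let $\eps_0\in(0,1)$ be a small constant, to be fixed below. If $\mathcal E\geq\eps_0$ we take $G:=0$, as $\rho_t\leq\lambda K^2$ by \eqref{eq:minty}. If $\mathcal E<\eps_0$ and $c_0c_1=0$, then \eqref{eq:minty} gives $\int_{B_1}\rho_t\leq\mathcal E$, and again $G:=0$ works. From now on $\mathcal E<\eps_0$ and $c_0,c_1>0$.

\medskip
\noindent{\bf Change of variables.} Put
\[
w:=\sqrt{c_0}\,\sx_0+\sqrt{c_1}\,\sx_1,\qquad v:=\sqrt{c_0}\,\sx_0-\sqrt{c_1}\,\sx_1.
\]
By \eqref{eq:bilip}, $z\mapsto w$ is a $K$-bi-Lipschitz bijection of $\R^2$, and we regard $v$ as a function of $w$. Its differential $S$ is symmetric and satisfies
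\[
\tfrac12(I+S)=\sqrt{c_0}\,M_0(Dw)^{-1},\qquad\tfrac12(I-S)=\sqrt{c_1}\,M_1(Dw)^{-1},
\]
so its eigenvalues lie in $[-1,1]$. Let $F:=\bar v$, $b:=\bar\partial F$ and $f:=\partial F$. Since $S$ is symmetric, $b=\frac12\tr S$ is real and the eigenvalues of $S$ are $b\pm|f|$. In particular $|b|+|f|\leq1$. In two dimensions $\det\frac{I+S}2-\det\frac{I-S}2=b$, so by \eqref{eq:minty}
\[
b\det Dw=c_0\det M_0-c_1\det M_1=(c_0-\rho_0(\sx_0))\det M_0-(c_1-\rho_1(\sx_1))\det M_1.
\]
Let $w_0:=w(0)$ and $U:=B_{8K}(w_0)$. The preimage of $U$ lies in $B_{8K^2}(0)$, and therefore
\begin{equation}\label{eq:b}
\int_U|b|\,\d w\leq\mathcal E.
\end{equation}
The inverse change of variables is
\[
z=\alpha w+\beta\overline{F(w)},\qquad\alpha:=\frac{1-t}{2\sqrt{c_0}}+\frac t{2\sqrt{c_1}},\qquad\beta:=\frac{1-t}{2\sqrt{c_0}}-\frac t{2\sqrt{c_1}}.
\]
Here $\alpha-|\beta|\geq1/K$ and $\alpha\leq K$, so that with $\gamma:=1/(2K^2)$ we have
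\begin{equation}\label{eq:gamma}
\alpha-|\beta|(1+\gamma)\geq\frac1{2K}.
\end{equation}
Since $\det Dw=1/\det(\alpha I+\beta S)$, we also get
\begin{equation}\label{eq:Phi}
c_0\det M_0=\Phi(b,f),\qquad\text{where}\quad\Phi(b,f):=\frac14\,\frac{(1+b)^2-|f|^2}{(\alpha+\beta b)^2-\beta^2|f|^2}.
\end{equation}
By \eqref{eq:gamma}, all the derivatives of $\Phi$ are bounded on the convex set $\{|b|+|f|\leq1+\gamma\}$.

\medskip
\noindent{\bf The holomorphic model.} Let $E$ be the Cauchy transform of $b1_U$. Then $H:=F-E$ is holomorphic in $U$ and $H'=f-\partial E$. By \eqref{eq:cauchy} and \eqref{eq:b},
\begin{equation}\label{eq:E}
\|E\|_{L^\infty}\leq C\mathcal E^{1/2},\qquad\int_U\big(|b|+|E|+|\partial E|\big)\,\d w\leq C\mathcal E^{1/p}.
\end{equation}
The mean value property gives $|H'|\leq1+C\mathcal E^{1/p}$ on $B_{4K}(w_0)$. We fix $\eps_0$ so small that $|H'|\leq1+\gamma$ on this disc and $|\beta E|\leq1/2$ everywhere. By \eqref{eq:gamma}, the map
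\[
\zeta(w):=\alpha w+\beta\overline{H(w)}=z(w)-\beta\overline{E(w)}
\]
satisfies $|\zeta(w)-\zeta(w')|\geq|w-w'|/(2K)$ on $B_{4K}(w_0)$. By Cauchy's estimates, all the derivatives of $H'$ and $\zeta$ are bounded on $B_{2K}(w_0)$. On the boundary of this smaller disc $|z(w)|\geq2$, hence $|\zeta|\geq3/2$, while $|\zeta(w_0)|\leq1/2$. Thus the open set $\zeta(B_{2K}(w_0))$ meets $B_{3/2}(0)$ and its boundary does not, so it contains $B_{3/2}(0)$. We can then define
\[
G:=\Phi(0,H'\circ\zeta^{-1})\qquad\text{on }B_1(0),
\]
and the bounds on $D^mG$ follow from the chain rule.

\medskip
\noindent{\bf The error.} Let $z\in B_1(0)$, $w:=w(z)\in B_K(w_0)$ and $\tilde w:=\zeta^{-1}(z)\in B_{2K}(w_0)$. Then $\zeta(\tilde w)-\zeta(w)=\beta\overline{E(w)}$, whence $|H'(\tilde w)-H'(w)|\leq C|\tilde w-w|\leq C|E(w)|$. By \eqref{eq:minty} and \eqref{eq:Phi}, for a.e.\ such $z$ we get
\[
|\rho_t(z)-G(z)|\leq|\rho_0(\sx_0(z))-c_0|\det M_0(z)+C\big(|b|+|\partial E|+|E|\big)(w).
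\]
We conclude by integrating and using \eqref{eq:E}.
\end{proof}

\subsection{From local approximations to Sobolev bounds}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Constants may now depend on all the data, but not on $\delta$ and $h$. Fix $\delta\in(0,1)$ and let $z_j$ be the points of $\frac\delta2\mathbb Z^2$ for which $B_\delta(z_j)$ meets $\supp\rho_t$. There are at most $C\delta^{-2}$ of them. Let $c_{i,j}$ be the smallest median of $\rho_i$ on $B_\delta(\sx_i(z_j))$, which belongs to $\{0\}\cup[1/\lambda,\lambda]$. By the definition of median, $|a-c_{i,j}|\leq2\fint_{B_\delta(\sx_i(z_j))}|a-\rho_i|$ for every $a\in\R$. As $\sx_i$ is $K$-Lipschitz, on $B_{8K^2\delta}(z_j)$ we have
\[
|\rho_i(\sx_i)-c_{i,j}|\leq C\,o_i(\sx_i),\qquad\text{where}\quad o_i(x):=\fint_{B_{9K^3\delta}(x)}|\rho_i(x)-\rho_i(x')|\,\d x'.
\]
Let $\mathcal E_j,G_j$ be given by Proposition \ref{pro:local} for $z_j$ and $c_{0,j},c_{1,j}$. The balls $B_{8K^2\delta}(z_j)$ have bounded overlap, so by \eqref{eq:minty} and the assumption on $\rho_i$
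\[
\sum_j\delta^2\mathcal E_j\leq C\sum_{i=0,1}\int o_i(\sx_i)\det M_i\,\d z\leq C\sum_{i=0,1}\int o_i\,\d x\leq C\delta^\sigma.
\]
H\"older's inequality then yields
\[
\sum_j\int_{B_\delta(z_j)}|\rho_t-G_j|\leq C\Big(\sum_j\delta^2\Big)^{1-1/p}\Big(\sum_j\delta^2\mathcal E_j\Big)^{1/p}\leq C\delta^{\sigma/p}.
\]
If $m|h|\leq\delta/2$, then $\Delta^m_h\rho_t$ vanishes outside the union of the balls $B_{\delta/2}(z_j)$, and on each of them $|\Delta_h^mG_j|\leq C_m(|h|/\delta)^m$. Hence
\[
\|\Delta_h^m\rho_t\|_{L^1}\leq C_m\Big(\delta^{\sigma/p}+\frac{|h|^m}{\delta^m}\Big).
\]
Given $\eps\in(0,1)$, choose $m\geq1/\eps$ and $\delta:=|h|^{1-\eps}$. For small $h$ we obtain $\|\Delta_h^m\rho_t\|_{L^1}\leq C|h|^{(1-\eps)\sigma/p}$, and by Proposition \ref{pro:marchaud} the same bound holds for first differences. As $\eps$ and $p-1$ can be taken arbitrarily small, the proof is complete.
\end{proof}

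\section{Mollified potentials: properties of the Hessian}

\subsection{The setting}

We return to arbitrary dimension. In this section and in the next one, $C$ denotes constants which depend only on $d$.

\begin{Setting}\label{set}
The densities $\rho_0,\rho_1$ and the number $D$ are as in Theorem \ref{thm:B}, and $L:=|D\rho_0|+|D\rho_1|$. A translation of $\rho_1$ only translates $\rho_t$, so we assume $0\in\supp\rho_1$. We let $\varphi,T,A$ be as in Theorem \ref{thm:bm}, so that $|T|\leq D$. For $s>0$ we put $\eta_s(x):=c_ds^{-d}e^{-|x|/s}$, with $c_d$ chosen so that $\int\eta_s=1$. Finally we fix $r\in(0,D]$ and define
\[
\rho^r:=\rho_0*\eta_r,\qquad T^r:=T*\eta_r,\qquad A^r:=DT^r=D^2\varphi*\eta_r.
\]
\end{Setting}

Applying \eqref{eq:transl} to $\rho_0$ with $|h|>D$ we see that $LD\geq2$. The same inequality gives
\begin{equation}\label{eq:moll}
\|\rho_i*\eta_s-\rho_i\|_{L^1}\leq\int\eta_s(k)\|\Delta_k\rho_i\|_{L^1}\,\d k\leq CLs,\qquad\qquad\|\nabla\rho^r\|_{L^1}\leq L.
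\end{equation}
Since $T$ is bounded, the mass of $D^2\varphi$ on unit balls is uniformly bounded, so all the convolutions below are well defined. By \eqref{eq:ma}, $A$ is positive definite on a set of positive measure, hence $A^r$ is positive definite everywhere. From $\eta_r(k')\leq e^{|k-k'|/r}\eta_r(k)$ we obtain
\begin{equation}\label{eq:harnack}
\rho^r(x')\leq e^{|x-x'|/r}\rho^r(x),\qquad A^r(x')\leq e^{|x-x'|/r}A^r(x)\qquad\forall x,x'\in\R^d.
\end{equation}
In particular $\rho^r$ and $A^r$ are locally Lipschitz, and $T^r$ is $C^1$ and injective.

We write $\|S\|$ for the operator norm of a matrix. For $S$ symmetric and $P$ positive definite, we let $|S|_P$ be the sum of the absolute values of the eigenvalues of $P^{-1/2}SP^{-1/2}$. This is a norm in $S$, and
\begin{equation}\label{eq:norms}
P\leq\kappa P'\qquad\Rightarrow\qquad|S|_{P'}\leq\kappa|S|_P,
\end{equation}
because $\|P'^{-1/2}P^{1/2}\|^2\leq\kappa$. We abbreviate $|S|_x:=|S|_{A^r(x)}$ and introduce the following objects:
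\begin{itemize}
\item[-] for $x\in\R^d$, the measure $\mm_x$ is the total variation of $D^2\varphi-A^r(x)\Leb$ with respect to the fixed norm $|\cdot|_x$;
\item[-] the measure $\mm$ is the total variation of $D^2\varphi-A^r\Leb$, where at each point $x'$ we use the norm $|\cdot|_{x'}$;
\item[-] the {\bf relative oscillation} of the Hessian is
\[
\omega(x):=\int\eta_r(x-x')\,\d\mm_x(x').
\]
\end{itemize}
The singular part of $D^2\varphi$ is included in all of them.

\subsection{Pointwise estimates for the oscillation}

We first check that $\omega$ is controlled by the defect in Jensen's inequality for the determinant.

\begin{Lemma}\label{le:jensen}
In the framework of Setting \ref{set}, for every $x\in\R^d$
\[
\omega(x)^2\leq32d^2\bigg(1-\int\eta_r(x-x')\Big(\frac{\det A(x')}{\det A^r(x)}\Big)^{\frac1{2d}}\d x'\bigg).
\]
\end{Lemma}
\begin{proof}
Write $A^r(x)^{-1/2}D^2\varphi\,A^r(x)^{-1/2}=N\Leb+N^s$ with $N^s$ singular, and let $n_1,\dots,n_d\geq0$ be the eigenvalues of $N$. We abbreviate $\eta:=\eta_r(x-\cdot)$. By the definition of $A^r$,
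\begin{equation}\label{eq:trace}
\int\eta\tr N\,\d x'+\int\eta\,\d\tr N^s=d.
\end{equation}
Since $N^s\geq0$ and $|n-1|=(n-1)+2(1-n)^+$, it follows that
\[
\omega(x)=\int\eta\sum_i|n_i-1|\,\d x'+\int\eta\,\d\tr N^s=2\int\eta\sum_i(1-n_i)^+\,\d x'.
\]
Now $(1-n)^+\leq2|1-\sqrt n|$, so by the arithmetic--geometric mean inequality
\[
\Big(\sum_i(1-n_i)^+\Big)^2\leq4d\sum_i(1-\sqrt{n_i})^2\leq4d\Big(d+\tr N-2d(\det N)^{\frac1{2d}}\Big).
\]
The claim follows from the Cauchy--Schwarz inequality and \eqref{eq:trace}.
\end{proof}

The next lemma allows us to change the base point in the definition of $\omega$.

\begin{Lemma}\label{le:base}
In the framework of Setting \ref{set}, for every $x\in\R^d$ we have
\begin{equation}\label{eq:base}
\mm\leq C\big(\mm_x+\omega(x)\Leb\big)\quad\text{and}\quad\mm_x\leq C\big(\mm+\omega(x)\Leb\big)\qquad\text{on }B_r(x).
\end{equation}
Moreover, if $W:\R^d\to[0,\infty)$ is Borel and $W(x')\leq e^2W(x)$ whenever $|x-x'|\leq r$, then
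\begin{equation}\label{eq:weights}
\int W\,\d\mm\leq C\int W\omega\,\d x.
\end{equation}
\end{Lemma}
\begin{proof}
Let $x'\in B_r(x)$. The matrix $A^r(x')-A^r(x)$ is the integral of $\eta_r(x'-\cdot)$ against $D^2\varphi-A^r(x)\Leb$, so $|A^r(x')-A^r(x)|_x\leq e\,\omega(x)$. By \eqref{eq:harnack} and \eqref{eq:norms}, the norms $|\cdot|_x$ and $|\cdot|_{x'}$ differ at most by a factor $e$. This proves \eqref{eq:base}.

As $\eta_r\geq r^{-d}/C$ on $B_r(0)$, we deduce that $\mm(B_r(x))\leq Cr^d\omega(x)$. Hence
\[
\int W\,\d\mm=\frac1{|B_r|}\int\!\!\int_{B_r(x)}W(x')\,\d\mm(x')\,\d x\leq C\int W\omega\,\d x.\qedhere
\]
\end{proof}

\subsection{Integral estimates}

The bounded variation of $\rho_0$ gives an $L^1$ control of the Hessian.

\begin{Lemma}\label{le:L1}
In the framework of Setting \ref{set} we have
\[
\int\rho^r\tr A^r\,\d x\leq LD,\qquad\qquad\int\rho^r(x)|T(x+k)-T(x)|\,\d x\leq LD|k|\quad\forall k\in\R^d.
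\]
\end{Lemma}
\begin{proof}
The functions $\rho^r$ and $\nabla\rho^r$ decay exponentially, so we can integrate by parts. We get $\int\rho^r\tr A^r=-\int\la\nabla\rho^r,T^r\ra\leq LD$ and, in the same way, $\int\rho^r(\cdot-a)\,\d\tr D^2\varphi\leq LD$ for every $a\in\R^d$. Since $D^2\varphi\geq0$, the directional derivative $D^2\varphi\,k$ of $T$ has total variation at most $|k|\tr D^2\varphi$. Therefore
\[
\int\rho^r(x)|T(x+k)-T(x)|\,\d x\leq|k|\int_0^1\!\!\int\rho^r(\cdot-\theta k)\,\d\tr D^2\varphi\,\d\theta\leq LD|k|.\qedhere
\]
\end{proof}

We come to the central estimate, which is where the Monge--Amp\`ere equation enters.

\begin{Proposition}[Weighted $L^2$ bound on the oscillation]\label{pro:key}
In the framework of Setting \ref{set} we have
\begin{equation}\label{eq:key}
\int\rho^r\omega^2\,\d x\leq CL\sqrt{rD}.
\end{equation}
Consequently
\begin{equation}\label{eq:key2}
\int\rho^r\big(1+\|A^r\|^{1/2}\big)\omega\,\d x\leq CLD^{3/4}r^{1/4}.
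\end{equation}
\end{Proposition}
\begin{proof}
Put $R:=\sqrt{rD}\geq r$ and $g:=\rho_1*\eta_R$, so that $g(y)\geq e^{-|y-y'|/R}g(y')>0$ for all $y,y'$. Define
\[
q:=g(T)\det A,\qquad\qquad s:=\frac{g(T^r)\det A^r}{\rho^r}.
\]
By \eqref{eq:ma} we have $q=\rho_0\,g(T)/\rho_1(T)$ $\rho_0$-a.e. Using $T_*\rho_0=\rho_1$, \eqref{eq:moll} and the injectivity of $T^r$ we obtain
\begin{equation}\label{eq:qs}
\int(\rho_0-q)^+=\int(\rho_1-g)^+\leq CLR,\qquad\qquad\int\rho^rs=\int_{T^r(\R^d)}g\leq1.
\end{equation}
Let $\mathbb E$ denote integration with respect to the probability measure $\rho^r(x)\eta_r(x-x')\,\d x\,\d x'$, and set
\[
u(x,x'):=\min\Big\{1,\frac{q(x')}{\rho^r(x)}\Big\}\,e^{-|T^r(x)-T(x')|/R}\in[0,1].
\]
Then
\[
\frac{\det A(x')}{\det A^r(x)}=\frac{q(x')}{\rho^r(x)}\,\frac{g(T^r(x))}{g(T(x'))}\,\frac1{s(x)}\geq\frac{u(x,x')}{s(x)}.
\]
With $\kappa:=\frac1{2d}$, the weighted arithmetic--geometric mean inequality and $u\leq1$ give
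\[
(u/s)^\kappa\geq us^{-\kappa}\geq(1+\kappa)u^{\frac1{1+\kappa}}-\kappa s\geq(1+\kappa)u-\kappa s.
\]
Since $\mathbb E s\leq1$ by \eqref{eq:qs}, Lemma \ref{le:jensen} yields
\[
\int\rho^r\omega^2\leq32d^2\big(1-\mathbb E(u/s)^\kappa\big)\leq32d^2(1+\kappa)\,\mathbb E(1-u).
\]
To bound the last term, notice that
\[
\mathbb E(1-u)\leq\iint\eta_r(x-x')\big(\rho^r(x)-q(x')\big)^+\,\d x\,\d x'+\frac1R\,\mathbb E|T^r(x)-T(x')|.
\]
Inserting $\rho_0(x)$ and $\rho_0(x')$, and using \eqref{eq:moll} and \eqref{eq:qs}, we see that the double integral is at most $CL(r+R)$. Inserting $T(x)$ and using Lemma \ref{le:L1}, we get
\[
\mathbb E|T^r(x)-T(x')|\leq2\int\eta_r(k)\int\rho^r(x)|T(x+k)-T(x)|\,\d x\,\d k\leq CLDr.
\]
Thus $\mathbb E(1-u)\leq CL(r+R+Dr/R)\leq CL\sqrt{rD}$, which is \eqref{eq:key}.

Finally, Lemma \ref{le:L1} and $LD\geq2$ give $\int\rho^r(1+\|A^r\|^{1/2})^2\leq CLD$, so \eqref{eq:key2} follows from the Cauchy--Schwarz inequality.
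\end{proof}

We can now estimate the distance between $T$ and $T^r$, in the norm associated with $A^r$. The bound is much smaller than $r$ as $r\downarrow0$.

\begin{Proposition}\label{pro:T}
In the framework of Setting \ref{set} we have
\[
\int\rho^r\big|(A^r)^{-1/2}(T-T^r)\big|\,\d x\leq CLD^{3/4}r^{5/4}.
\]
\end{Proposition}
\begin{proof}
Consider the vector field
\[
V(k):=\frac k{|k|^d}\int_{|k|}^\infty s^{d-1}c_dr^{-d}e^{-s/r}\,\d s.
\]
It is odd and integrable. Its flux through $\partial B_a(0)$ is $1-\int_{B_a(0)}\eta_r$, so that ${\rm div}\,V=\delta_0-\eta_r$. Moreover
\[
|V(k)|\leq Cr\eta_r(k)+C|k|^{1-d}1_{B_r(0)}(k).
\]
Hence $T-T^r=T*{\rm div}\,V=D^2\varphi*V$. As $\int V=0$, for a.e.\ $x$ the vector $T(x)-T^r(x)$ is the integral of $V(x-\cdot)$ against the matrix-valued measure $D^2\varphi-A^r(x)\Leb$. For $S$ symmetric and $k\in\R^d$ we have $|A^r(x)^{-1/2}Sk|\leq|S|_x\|A^r(x)\|^{1/2}|k|$. Using also \eqref{eq:base}, we deduce that
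\[
\begin{split}
\big|A^r(x)^{-1/2}(T-T^r)(x)\big|&\leq\|A^r(x)\|^{1/2}\int|V(x-x')|\,\d\mm_x(x')\\
&\leq C\|A^r(x)\|^{1/2}\Big(r\omega(x)+\int_{B_r(x)}|x-x'|^{1-d}\,\d\mm(x')\Big).
\end{split}
\]
By \eqref{eq:harnack}, the weight $W:=\rho^r\|A^r\|^{1/2}$ satisfies the assumption of Lemma \ref{le:base}. We multiply by $\rho^r(x)$ and integrate, and by Fubini's theorem and \eqref{eq:weights} we obtain
\[
\int\rho^r\big|(A^r)^{-1/2}(T-T^r)\big|\,\d x\leq Cr\int W\omega\,\d x+Cr\int W\,\d\mm\leq Cr\int W\omega\,\d x.
\]
The conclusion follows from \eqref{eq:key2}.
\end{proof}

\section{From mollified to displacement interpolations}

\subsection{Regularity and convergence of the approximations}

Fix $t\in(0,1/2]$, let $Z,J$ be as in Theorem \ref{thm:bm} and put
\[
Z^r:=(1-t)\,{\rm id}+tT^r,\qquad J^r:=DZ^r=(1-t)I+tA^r,\qquad\rho^r_t:=Z^r_*\rho^r.
\]
Notice that $J^r\geq\frac12I$ and $J^r\geq tA^r$, and that $J^r$ satisfies the same inequality as $A^r$ in \eqref{eq:harnack}. In particular $Z^r$ is a $C^1$ diffeomorphism of $\R^d$, and the probability density $\rho_t^r$ is locally Lipschitz and given by
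\begin{equation}\label{eq:rhor}
\rho_t^r(Z^r)=\frac{\rho^r}{\det J^r}.
\end{equation}

\begin{Proposition}[Gradient bound]\label{pro:grad}
In the framework of Setting \ref{set}, for $t\in(0,1/2]$ we have
\[
\|\nabla\rho^r_t\|_{L^1}\leq CLD^{3/4}r^{-3/4}.
\]
\end{Proposition}
\begin{proof}
Let $\xi$ be a unit vector. Since $\int\partial_\xi\eta_r=0$, for a.e.\ $x$ the matrix $\partial_\xi A^r(x)$ is the integral of $\partial_\xi\eta_r(x-\cdot)$ against $D^2\varphi-A^r(x)\Leb$. As $|\partial_\xi\eta_r|\leq\eta_r/r$, we get $|\partial_\xi A^r(x)|_x\leq\omega(x)/r$. By \eqref{eq:norms} and $tA^r\leq J^r$,
\[
|\partial_\xi\log\det J^r|\leq|t\partial_\xi A^r|_{J^r}\leq|t\partial_\xi A^r|_{tA^r}=|\partial_\xi A^r|_{A^r}\leq\frac\omega r.
\]
Differentiating \eqref{eq:rhor} and changing variables we then find
\[
\int|\nabla\rho_t^r|=\int\rho^r\big|(J^r)^{-1}\nabla(\log\rho^r-\log\det J^r)\big|\leq2L+\frac2r\int\rho^r\omega,
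\]
and we conclude by \eqref{eq:key2} and $r\leq D$.
\end{proof}

\begin{Proposition}[Strong convergence]\label{pro:conv}
In the framework of Setting \ref{set}, for $t\in(0,1/2]$ we have
\[
\|\rho_t-\rho^r_t\|_{L^1}\leq CLD^{3/4}r^{1/4}.
\]
\end{Proposition}
\begin{proof}
Both functions are probability densities, so by \eqref{eq:ma}
\[
\frac12\|\rho_t-\rho_t^r\|_{L^1}=\int\Big(1-\frac{\rho_t^r}{\rho_t}\Big)^+\rho_t=\int\Big(1-\frac{\rho_t^r(Z)}{\rho_t(Z)}\Big)^+\rho_0=\int\big(\rho_0-\rho_t^r(Z)\det J\big)^+.
\]
For a.e.\ $x$, define $\xi(x)\in\R^d$ by $Z^r(x+\xi(x))=Z(x)$. From \eqref{eq:rhor} and \eqref{eq:harnack} we get
\[
\rho^r_t(Z(x))=\frac{\rho^r(x+\xi(x))}{\det J^r(x+\xi(x))}\geq e^{-(d+1)|\xi(x)|/r}\frac{\rho^r(x)}{\det J^r(x)},
\]
and therefore
\begin{equation}\label{eq:three}
\frac12\|\rho_t-\rho_t^r\|_{L^1}\leq\|\rho_0-\rho^r\|_{L^1}+\int\rho^r\Big(1-\frac{\det J}{\det J^r}\Big)^++\frac{d+1}r\int\rho^r\min\{|\xi|,r\}.
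\end{equation}
By \eqref{eq:moll}, the first term is at most $CLr\leq CLD^{3/4}r^{1/4}$.

For the second term, recall that $(1-\prod_in_i)^+\leq\sum_i|1-n_i|$ for $n_i\geq0$. Together with \eqref{eq:norms} this gives
\[
\Big(1-\frac{\det J}{\det J^r}\Big)^+\leq|J-J^r|_{J^r}\leq|A-A^r|_{A^r}.
\]
The right hand side is the density of the absolutely continuous part of $\mm$. By \eqref{eq:weights} and \eqref{eq:key2}, the second term is thus at most $\int\rho^r\,\d\mm\leq CLD^{3/4}r^{1/4}$.

For the third term, fix $x$ with $\xi=\xi(x)\neq0$ and notice that $Z^r(x+\xi)-Z^r(x)=t(T-T^r)(x)$. On one side, \eqref{eq:harnack} gives
\[
\la Z^r(x+\xi)-Z^r(x),\xi\ra=\int_0^1\la J^r(x+\theta\xi)\xi,\xi\ra\,\d\theta\geq\frac12\min\Big\{1,\frac r{|\xi|}\Big\}\big|J^r(x)^{1/2}\xi\big|^2,
\]
because $\int_0^1e^{-\theta a}\,\d\theta\geq\frac12\min\{1,1/a\}$ for $a>0$. On the other side, $tA^r\leq J^r$ gives
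\[
t\la(T-T^r)(x),\xi\ra\leq\big|A^r(x)^{-1/2}(T-T^r)(x)\big|\,\big|J^r(x)^{1/2}\xi\big|.
\]
Since $|J^r(x)^{1/2}\xi|\geq|\xi|/\sqrt2$, we deduce that
\[
\min\{|\xi|,r\}\leq2\sqrt2\,\big|(A^r)^{-1/2}(T-T^r)\big|\qquad\text{a.e.}
\]
By Proposition \ref{pro:T}, the last term in \eqref{eq:three} is also bounded by $CLD^{3/4}r^{1/4}$.
\end{proof}

\subsection{Proof of the general estimate}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The assumptions are symmetric in $\rho_0,\rho_1$, and exchanging them replaces $t$ with $1-t$. We can thus assume $t\leq1/2$. If $|h|>D$, then \eqref{eq:main} holds because its left hand side is at most $2\leq LD$. If $|h|\leq D$ and $t=0$, it follows from \eqref{eq:transl}. In the remaining case, for $h\neq0$ we choose $r:=|h|$ in Setting \ref{set}, and Propositions \ref{pro:grad} and \ref{pro:conv} give
\[
\|\Delta_h\rho_t\|_{L^1}\leq2\|\rho_t-\rho^r_t\|_{L^1}+|h|\,\|\nabla\rho^r_t\|_{L^1}\leq CLD^{3/4}|h|^{1/4}.\qedhere
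\]
\end{proof}

We end with the consequence mentioned in the introduction.

\begin{Corollary}[Strong stability]\label{cor:strong}
Let $(\rho_t)$ and $(\tilde\rho_t)$ be two $W_2$-geodesics whose endpoints have total variation at most $L$ and supports of diameter at most $D$. Then
\begin{equation}\label{eq:strong}
\|\rho_t-\tilde\rho_s\|_{L^1}\leq CL^{4/5}D^{3/5}\,W_1(\rho_t,\tilde\rho_s)^{1/5}\qquad\forall s,t\in[0,1].
\end{equation}
In particular $t\mapsto\rho_t\in L^1(\R^d)$ is $\frac15$-H\"older continuous. Moreover, if $\rho_0^n,\rho_1^n$ are probability densities, bounded in $BV$ and supported in a fixed ball, which converge weakly to $\rho_0,\rho_1$, then $\sup_{t\in[0,1]}\|\rho^n_t-\rho_t\|_{L^1}\to0$.
\end{Corollary}
\begin{proof}
By Theorem \ref{thm:B}, for every $r>0$ we have $\|\rho_t-\rho_t*\eta_r\|_{L^1}\leq CLD^{3/4}r^{1/4}$, and the same holds for $\tilde\rho_s$. From $\|\nabla\eta_r\|_{L^1}=1/r$ we get $\|(\rho_t-\tilde\rho_s)*\eta_r\|_{L^1}\leq W_1(\rho_t,\tilde\rho_s)/r$. Optimizing in $r$ gives \eqref{eq:strong}.

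The H\"older continuity follows from $W_1(\rho_t,\rho_s)\leq|t-s|W_2(\rho_0,\rho_1)$. For the last claim, $\rho_0,\rho_1$ satisfy the same bounds by lower semicontinuity. By stability and uniqueness, the optimal plans converge weakly, hence in $W_1$. The interpolants are their images under the $1$-Lipschitz maps $(x,y)\mapsto(1-t)x+ty$, so that $\sup_tW_1(\rho_t^n,\rho_t)\to0$, and \eqref{eq:strong} applies.
\end{proof}

\end{document}
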